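\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\C}{\mathcal{C}}
\newcommand{\sect}[1]{\medskip\noindent{\bf{\em #1}}}
\newcommand{\stmt}[2]{\smallskip\noindent{\bf #1} {\em #2}\smallskip}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\epf}{\hfill$\square$\smallskip}

\begin{document}

\title{Cross section and horizon formation at arbitrary impact parameter\\
in high-energy collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two colliding massless particles, or infinitely boosted black
holes, in $D$ dimensions. Trapped surfaces have so far been found only for
impact parameters up to about the gravitational radius. We prove that for
$D\ge5$ an outer trapped surface forms around each particle at {\em every}
impact parameter. Given cosmic censorship, the classical cross section for
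black hole production is therefore infinite. With a fixed lower cut on the
mass it grows at least as the square of the center-of-mass energy, which is
faster than the geometric estimate.
\end{abstract}

\maketitle

\sect{I. Introduction.}
Far above the Planck energy a particle collision becomes a problem in
classical gravity, and its outcome can be a black hole (BH) \cite{BF}. The
usual expectation is that this happens when the impact parameter $b$ is no
larger than about the gravitational radius $r_0$ of the center-of-mass (CM)
energy, so that the cross section is geometric. Estimates of BH production in
models with large extra dimensions rest on this picture \cite{ADD,prod}.

Its quantitative basis is Penrose's marginally trapped surface in the union of
two Aichelburg-Sexl shocks \cite{AS,Penrose}, extended to $b>0$ by Eardley and
Giddings \cite{EG} and by Yoshino and Nambu \cite{YN}. The best bounds, still
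the benchmark today \cite{DS}, are those of Yoshino and Rychkov \cite{YR}.
They found a horizon numerically up to $b=0.841\,r_0$ in $D=4$, rising to
$1.648\,r_0$ in $D=11$. Sperhake {\it et al.} \cite{Sperhake} tested the
method against four-dimensional simulations. Their results suggested that it
gives the cross section to within a factor of two, and they found that
$35\pm5\%$ of the CM energy can be radiated. Zhu, Pretorius and Stone
\cite{Zhu} have since raised the latter figure above $65\%$.

Here we show that for $D\ge5$, the case relevant to extra dimensions, the
known surfaces miss the production cross section by an unbounded factor. The
tidal field of each shock, however weak, traps a small region around the other
particle. Eardley and Giddings asked whether a surface can enclose one
particle alone, and concluded that it cannot \cite{EG}. Their surfaces lie on
the incoming shock fronts. Ours become trapped only later, although still in
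the region where the metric is known exactly.

That shear strengthens trapping at later times was observed in \cite{YR}, and
used there for a horizon enclosing both particles. Focusing as a route to
collapse also appears in work on almost-plane waves \cite{Yurtsever}, matter
beams \cite{KV} and fluid stars \cite{EP}. Our results are analytic. They do
not improve the four-dimensional numbers of \cite{Sperhake,Zhu}, and Theorem~2
shows why $D=4$ is different.

\sect{II. Setup.}
Let $n=D-2$, and let $\omega_k$ be the area of the unit $k$-sphere. The
particles have energy $\mu$ each, so that $s=4\mu^2$. They move along $u=0$
and $v=0$ at transverse positions $x_1=0$ and $x_2\in\mathbb{R}^n$, with
$|x_2|=b$. We write $r_i=|x-x_i|$. Except where it is displayed, we set
\be
r_0\equiv(8\pi G\mu/\omega_{n-1})^{1/(n-1)}=1 .
\ee

The geometry is the standard one \cite{EG,YR}. Ahead of both shocks
$ds^2=-2du\,dv+dx^2$. Put $(\tau,\zeta)=(u,v)$ for shock 1 and $(v,u)$ for
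shock 2. Behind shock $i$ the metric is again flat, $-2d\tau\,dZ+dX^2$. The
two sides are glued at $\tau=0$ by $X=x$, $Z=\zeta+\phi_i(x)$, where
\be
\phi_i=\frac{\sqrt2}{(n-2)\,r_i^{\,n-2}} ,
\label{phi}
\ee
or $\phi_i=-\sqrt2\ln r_i$ if $n=2$. We drop the index $i$ when it is not
needed. This description is exact outside the causal future $J^+(\C)$ of the
collision plane $\C=\{u=v=0\}$. Behind the shock, $\C$ is the graph
$Z=\phi(X)$ in $\tau=0$. Hence a point with $\tau>0$ is outside $J^+(\C)$ if
\be
Z<\phi(y)+\frac{|X-y|^2}{2\tau}\quad\mbox{for all }y .
\label{known}
\ee

Each shock is an astigmatic lens. With $e=\nabla r$,
\be
\nabla\nabla\phi=\frac{n\,ee^T-I}{f},\qquad f\equiv\frac{r^n}{\sqrt2}.
\label{hess}
\ee
Moreover $\phi$ is a convex function of $r^2$ with slope $-1/(2f)$. Comparing
it with its tangent line gives, for all $x,y$,
\be
\phi(y)\ge\phi(x)+\nabla\phi(x)\cdot(y-x)-\frac{|y-x|^2}{2f(x)} .
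\label{convex}
\ee

For $n\ge3$ we also allow a source of width $w$, meaning a smooth, radial,
nonincreasing energy density supported in $r\le w$. Its potential is smooth,
superharmonic and decreasing, and agrees with (\ref{phi}) for $r\ge w$.
Inequality (\ref{convex}) then still holds if $r(x)\ge2w$. Indeed, its right
side never exceeds $n\phi(x)/2$, while for $y$ inside the source
$\phi(y)\ge2^{n-2}\phi(x)\ge n\phi(x)/2$.

Let $\Omega\subset\C$ be a bounded smooth domain. Choose functions
$\Psi_1,\Psi_2$ that are positive in $\Omega$ and vanish on $\partial\Omega$,
such that $g_i\equiv\phi_i-\Psi_i$ is smooth on $\bar\Omega$. The two caps
$\{\tau=0,\ \zeta=-\Psi_i(x)\}$ form a closed surface $\Sigma$ with rim
$\partial\Omega$. The outgoing null normal of a cap is
$\partial_\tau-\nabla\Psi\cdot\partial_x+\frac12|\nabla\Psi|^2\partial_\zeta$.
As in \cite{EG} we require the two normals to be parallel on the rim:
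\be
p_1p_2=2,\qquad p_i\equiv|\nabla\Psi_i|\ \mbox{ on }\partial\Omega .
\label{match}
\ee
Behind the shock, the outgoing ray from $x$ is
\be
X=x+\tau\nabla g,\qquad Z=g+\tfrac12\tau|\nabla g|^2 .
\label{ray}
\ee
With $K\equiv\nabla\nabla g(x)$, the area element of the congruence is
$\det(I+\tau K)$, so its expansion is
\be
\theta(\tau)=\tr\!\left[K(I+\tau K)^{-1}\right] .
\label{theta}
\ee
Up to the first focal point, $\theta$ decreases strictly unless $K=0$.

We call $\Sigma$ {\em trapping} if every ray either has $\theta(0)<0$, or
reaches $\theta<0$ outside $J^+(\C)$ and before any focal point. These
conditions are open, and on each ray they hold in an interval of $\tau$. A
partition of unity therefore slides $\Sigma$ along its rays to a closed
surface with $\theta<0$ everywhere, that is, to an outer trapped surface.

The causal arguments of \cite{P65,HE} use only that each outgoing ray leaves
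$\partial J^+(\Sigma)$ within a finite affine distance. They are unaffected if
rays cross earlier, and Li \cite{Li} adapts them to two caps joined along a
rim. The lemma and theorems below are unconditional. Our statements about BHs
assume cosmic censorship and the area theorem, as do those of \cite{EG,YR}.

\sect{III. Results.}
Two kinds of trapping surface must be distinguished: (i) {\em common} ones,
for which the connected domain $\Omega$ contains both particles, and (ii) {\em
individual} ones, for which it contains just one. The first kind signals a
merger, and we write $b_{\rm com}$ for the supremum of the impact parameters
at which it exists. Either kind signals BH production. Our main result is that
the second kind has no threshold.

\stmt{Theorem 1.}{Let $D\ge5$ and $b>0$. If $0<R\le b/3$ and
\be
R^{D-4}\,(b+R)^{D-2}<\tfrac14\,r_0^{2D-6},
\label{main}
\ee
then there is a trapping surface whose domain is the ball of radius $R$ about
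either particle. This holds for point particles and for sources of any width
$w<R$.}

For every $b$, condition (\ref{main}) is met by all small $R$. The mechanism
is simple. The particle's own field gives $p_1\sim R^{1-n}$. The other cap
encloses no matter, but shear focusing can take the place of matter and
support $p_2\sim R/b^n$. For $n>2$ the product diverges as $R\to0$. What must
be checked is that the rays focus before they enter the unknown region
$J^+(\C)$.

\stmt{Lemma.}{Let $n\ge3$, and let (\ref{hess}) and (\ref{convex}) hold at
$x\in\Omega$. Suppose that at $x$, for some $0<\lambda\le1$,
\be
-\frac{\lambda}{3}\,I\le f\,\nabla\nabla\Psi\le\frac{3n\lambda}{8}\,I,
\quad
\lambda f|\nabla\Psi|^2<2n\Psi .
\label{hyp}
\ee
Then up to $\tau_*=\lambda f/(2n-2)$ the ray from $x$ stays outside $J^+(\C)$
and has no focal point, and $\theta(\tau_*)<0$.}

\pf Insert (\ref{ray}) into (\ref{known}) and put $h=y-x$. By (\ref{convex}),
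the right side of (\ref{known}) exceeds the left by at least
\be
\Psi+\nabla\Psi\cdot h+\frac12\left(\frac1\tau-\frac1f\right)|h|^2 .
\label{margin}
\ee
For $0<\tau\le\tau_*$ we have $1/\tau-1/f\ge(2n-3)/(\lambda f)\ge
n/(\lambda f)$. The minimum of (\ref{margin}) over $h$ is thus at least
$\Psi-\lambda f|\nabla\Psi|^2/(2n)$, which is positive.

Next put $q=\lambda/3$ and $t=\tau_*/f=3q/(2n-2)$. By (\ref{hess}) and
(\ref{hyp}),
\be
-(1+3n/8)\,I\le fK\le n\,ee^T-(1-q)I .
\label{K}
\ee
Since $t(1+3n/8)<1$, there is no focal point. The expansion (\ref{theta})
increases with each eigenvalue of $K$, so
\begin{align}
f\theta(\tau_*)&\le\frac{n-1+q}{1+(n-1+q)t}-\frac{(n-1)(1-q)}{1-(1-q)t}
\nonumber\\
&=\frac{n\,[\,q-t(1-q)(n-1+q)\,]}{[1+(n-1+q)t]\,[1-(1-q)t]} .
\end{align}
This is negative because $1-q\ge2/3$ gives $t(1-q)\ge q/(n-1)$.\epf

\noindent{\em Proof of Theorem 1.} By symmetry it suffices to take
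$\Omega=\{|x|<R\}$. Let $\xi=|x|/R$ and $F=(b+R)^n/\sqrt2$. In $\Omega$ we
have $f_2\le F$ and $r_2\ge2R>2w$.

We first build cap 2. Define $\xi_0$ by $\xi_0^{-2}=1+1/(2n)$, and set
\be
m(\xi)=\frac14\exp\int_\xi^1\nu(\eta)\,\frac{d\eta}{\eta} .
\ee
Here $\nu$ is smooth, $0\le\nu\le9n/8$, $\nu=9n/8$ on $[\xi_0,1]$, and $\nu=0$
from slightly below $\xi_0$ down to the origin. Since
$4m(\xi_0)=(1+\frac1{2n})^{9n/16}<e^{9/32}<4/3$, a narrow enough transition
gives $1/4\le m\le1/3$ throughout. Take
\be
\Psi_2=\frac{R^2}{F}\int_\xi^1\eta\,m(\eta)\,d\eta .
\label{psi2}
\ee
Then $p_2=R/(4F)$ and, with $\hat x=x/|x|$,
\be
\nabla\Psi_2=-\frac{m\,x}{F},\quad
\nabla\nabla\Psi_2=-\frac mF\,(I-\nu\,\hat x\hat x^T).
\label{dpsi2}
\ee

For $\xi\ge\xi_0$, harmonicity of $\phi_2$ gives $\theta(0)=m(n-\nu)/F<0$. For
$\xi\le\xi_0$ we apply the Lemma with $\lambda=f_2/F$. The first condition in
(\ref{hyp}) follows from (\ref{dpsi2}), $m\le1/3$ and $m\nu\le3n/8$. For the
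second, $\lambda f_2\le F$ and the bounds on $m$ give
\be
\lambda f_2|\nabla\Psi_2|^2\le\frac{R^2\xi^2}{9F},\quad
2n\Psi_2\ge\frac{nR^2(1-\xi^2)}{4F} .
\ee
It therefore holds whenever $\xi^{-2}-1>4/(9n)$, and in particular for
$\xi\le\xi_0$.

For cap 1 we bend Penrose's flat disk:
\be
g_1=\phi_1|_{r_1=R}+\frac\kappa2\,(R^2-|x|^2),\quad
\kappa=\frac{\sqrt2}{R^n}-\frac{8F}{R^2}.
\label{g1}
\ee
Condition (\ref{main}) says exactly that $\kappa>0$, so
$\theta(0)=-n\kappa<0$. The fraction of the energy within radius $r_1\le R$ is
at least $(r_1/R)^n$, which gives $-\phi_1'\ge\sqrt2\,r_1/R^n>\kappa r_1$.
Hence $\Psi_1=\phi_1-g_1$ is positive in $\Omega$. Finally
$p_1=\sqrt2R^{1-n}-\kappa R=8F/R$, and (\ref{match}) holds.\epf

We now turn to the cross section. Each generator $x\in\Omega$ of either
incoming front crosses the event horizon before it reaches $\C$. Any section
of a front has the flat metric $dx^2$. The horizon area is therefore at least
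$A=2\,\mathrm{vol}\,\Omega$, as noted in \cite{YR}. The corresponding
irreducible mass is $n\omega_n(A/\omega_n)^{(n-1)/n}/(16\pi G)$. For our ball
$A=2\omega_{n-1}R^n/n$, and $n\omega_n>2\omega_{n-1}$. Each particle thus ends
up in a BH with
\be
M_{\rm irr}\ge\mu\,(R/r_0)^{D-3}.
\label{mass}
\ee
This bound is positive at every $b$, so the total cross section for point
particles is infinite.

A finite quantity is obtained by counting only BHs with $M_{\rm irr}\ge M_0$.
This fixes $R=(8\pi GM_0/\omega_{n-1})^{1/(n-1)}$, independently of the
energy. Theorem~1 applies for $3R\le b<b_R$, where
\be
b_R=\left(\frac{r_0^{2D-6}}{4R^{D-4}}\right)^{1/(D-2)}-R .
\label{bR}
\ee
The volume of this set of impact parameters gives, as $s\to\infty$,
\be
\sigma(M_{\rm irr}\ge M_0)\ge
\frac{4\pi^2G^2\,s}{(D-2)\,\omega_{D-3}\,R^{D-4}}\,[1-o(1)] .
\label{sigma}
\ee
The geometric cross section grows only as $s^{(D-2)/(2D-6)}$. For particles
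confined to a three-brane, $\pi b_R^2\propto s^{2/(D-2)}$ replaces the
geometric $s^{1/(D-3)}$. Table~\ref{tab} compares $b_R$ with the earlier
bounds.

\begin{table}
\caption{Impact parameters in units of $r_0$: the numerical values of
\cite{YR}, the ceiling (\ref{ceiling}) on common surfaces, and
Eq.~(\ref{bR}), rounded down. The last two columns guarantee masses of
$10^{3-D}\mu$ and $10^{6-2D}\mu$, respectively.}
\begin{tabular}{rcccc}
$D$ & Ref.~\cite{YR} & Eq.~(\ref{ceiling}) & $b_{R=0.1}$ & $b_{R=0.01}$\\
\hline
5 & 1.145 & -- & 1.25 & 2.9\\
6 & 1.333 & 1.587 & 2.13 & 7.0\\
7 & 1.441 & 1.682 & 2.91 & 12.0\\
8 & 1.515 & 1.741 & 3.58 & 17.0\\
9 & 1.570 & 1.782 & 4.14 & 21.9\\
10 & 1.613 & 1.811 & 4.62 & 26.5\\
11 & 1.648 & 1.834 & 5.03 & 30.7\\
\hline\hline
\end{tabular}
\label{tab}
\end{table}

One might suspect the infinitely thin shocks, whose use has been questioned
\cite{Rychkov}. They are not needed. Take $0<w<R$, and write each wave as
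$-2d\tau\,dZ+dX^2+2\phi\,\delta_\epsilon(\tau)\,d\tau^2$. Here
$\delta_\epsilon\ge0$ is smooth, has unit integral and is supported in
$[0,\epsilon]$. Outside $J^+(\C)$ this is a smooth exact solution with null
dust. Keep the same $\Sigma$, placed on the leading edges of the pulses.

Near the rim the expansion ahead of the pulse is $-\Delta\Psi_i=\tr K_i$,
which is already negative. The other rays form a compact family with $\Psi_i$
bounded away from zero. They obey $\ddot X=\delta_\epsilon\nabla\phi$ and
$\dot Z=\frac12|\dot X|^2+\phi\,\delta_\epsilon$. As $\epsilon\to0$, they and
their Jacobi fields therefore converge to those of (\ref{ray}) for $\tau>0$.

On any causal curve leaving $y\in\C$ we have $\dot Z\ge\frac12|\dot
X|^2+\phi\,\delta_\epsilon$. Within the pulse, the Cauchy-Schwarz inequality
gives $\phi(X)\ge\phi(y)-\frac12\sqrt\epsilon\,(\Lambda^2+\int|\dot
X|^2d\tau)$, where $\Lambda=\sup|\nabla\phi|$. Thus for $\tau\ge\epsilon$
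\be
Z\ge\phi(y)+(1-\sqrt\epsilon)\frac{|X-y|^2}{2\tau}
-\frac{\sqrt\epsilon\,\Lambda^2}{2},
\ee
which reproduces the criterion (\ref{known}) in the limit. The inequalities
that make $\Sigma$ trapping are strict, so they persist for small $\epsilon$.

Nor do the extra dimensions have to be larger than $b$. Let the transverse
space be $\mathbb{R}^2\times T^{n-2}$, with both point particles at the same
point of the flat torus, and work on its covering space. Near $x_1$ the images
add a harmonic function to $\phi_1$. Adding the same function to $g_1$ leaves
$\Psi_1$ and $\tr K_1$ unchanged.

The matrix $S=\nabla\nabla\phi_2(x_1)$ is traceless. It is nonzero, because
every image focuses in the noncompact direction orthogonal to $x_2$. Since
$\phi_2$ decreases only logarithmically at infinity, (\ref{convex}) holds near
$x_1$ with some constant $f_0$ in place of $f$. At $\tau=f_0/2$,
\be
\tr[S(I+\tau S)^{-1}]=-\tau\,\tr[S^2(I+\tau S)^{-1}]<0 .
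\ee
Use (\ref{psi2}) with a large constant $F$. Then $K_2=S+O(R)+O(1/F)$, and
$|\nabla\Psi_2|^2/\Psi_2=O(1/F)$ for $\xi\le\xi_0$, uniformly in $R$. So for
large $F$ and all small $R$, these rays have (\ref{margin}) positive and
$\theta(f_0/2)<0$. The remaining rays have $\theta(0)<0$ as before, and
$\kappa>0$ once $R$ is small. Individual surfaces therefore form even at
impact parameters where gravity is effectively four dimensional.

Next we ask how much room is left for improvement within our class of
surfaces.

\stmt{Theorem 2.}{Let $\Omega$ be the domain of a trapping surface for two
point particles.

(a) Let $D\ge4$, and let $x_*$ be a point of $\bar\Omega$ farthest from
particle 1, at distance $R$. Then
\be
R^{D-4}\,r_2(x_*)^{D-2}\le r_0^{2D-6}.
\label{upper}
\ee

(b) Let $D\ge6$. Then $(r_1r_2)^{D-4}\,b^2\le r_0^{2D-6}$ throughout $\Omega$.
In particular,
\be
b_{\rm com}\le2^{(D-4)/(D-3)}\,r_0 .
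\label{ceiling}
\ee}

\pf Let $L$ be an affine function with $L\le\phi_i$ on $\bar\Omega$, and with
equality at a rim point $x_*$. Then $g_i-L\ge0$ on the rim. At an interior
minimum of $g_i-L$ we would have $K\ge0$, hence $\theta\ge0$ along the whole
ray, which is excluded. So $\Psi_i\le\phi_i-L$ in $\Omega$, and
\be
p_i(x_*)\le|\nabla(\phi_i-L)(x_*)| .
\label{barrier}
\ee

(a) For $i=1$ take $L$ constant, which gives $p_1\le\sqrt2R^{1-n}$. For $i=2$
put $f=f_2(x_*)$ and take
\be
L(y)=\phi_2(x_*)+[\nabla\phi_2(x_*)+x_*/f]\cdot(y-x_*).
\ee
By (\ref{convex}), $\phi_2-L\ge(R^2-|y|^2)/(2f)\ge0$ on $\bar\Omega$. Thus
$p_2\le R/f$, and (\ref{match}) gives (\ref{upper}).

(b) Let $c$ be the maximum of $r_1r_2$ on $\bar\Omega$. It is attained at a
rim point $x_*$, because $\ln(r_1r_2)$ is subharmonic. The function
$\alpha=r_1^2-r_2^2$ is affine in $x$. Define
$P_\pm(\alpha)=\frac12(\sqrt{\alpha^2+4c^2}\pm\alpha)$, so that $P_+P_-=c^2$.
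On $\bar\Omega$ we have $r_1^2\le P_+$, and therefore
\be
\phi_1\ge\frac{\sqrt2}{n-2}\left[\frac{P_-(\alpha)}{c^2}\right]^{(n-2)/2},
\ee
with equality at $x_*$. For $n\ge4$ the right side is convex in $\alpha$, so
its tangent line at $\alpha(x_*)$ is an admissible $L$. At $x_*$ we have
$P_+'=r_1^2/(r_1^2+r_2^2)$, which gives
\be
\nabla(\phi_1-L)=-\frac{\nabla(r_1^2r_2^2)}{\sqrt2\,r_1^n\,(r_1^2+r_2^2)} .
\ee
Let $z$ be the distance from $x_*$ to the midpoint of the particles. Then
$|\nabla(r_1^2r_2^2)|=4cz$ and $r_1^2+r_2^2=2z^2+b^2/2\ge2zb$. Hence
$p_1\le\sqrt2\,c/(b\,r_1^n)$, and likewise for $p_2$. Now (\ref{match}) gives
$c^{n-2}b^2\le1$. A common domain meets the plane $r_1=r_2$, where
$r_1r_2\ge b^2/4$, and (\ref{ceiling}) follows.\epf

For $R\ll b$, Eqs.~(\ref{main}) and (\ref{upper}) differ only by the factor
$4$. The powers in Theorem~1 are therefore optimal in this class. In $D=4$ the
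radius drops out of (\ref{upper}), leaving $r_2(x_*)\le r_0$. Arbitrarily
small surfaces are then impossible for $b>r_0$, so our result does not
conflict with the four-dimensional comparison made in \cite{Sperhake}.

The horizons of \cite{YR} were computed on a later slice and need not belong
to our class. Their maximal impact parameters nevertheless lie $10$--$16\%$
below the ceiling (\ref{ceiling}), as Table~\ref{tab} shows. At large $D$ the
ceiling is attained.

\stmt{Theorem 3.}{For point particles, $b_{\rm com}/r_0\to2$ as
$D\to\infty$.}

\pf By (\ref{ceiling}) it suffices to construct a common surface for fixed
$0<b<2$ and all large $n$. Fix $c$ with $b^2/4<c<1$, and let
$\Omega=\{r_1r_2<c\}$. This is a smooth connected domain, obtained by rotating
a fixed Cassini oval. The distance $d$ to its boundary is smooth in a collar
whose width does not depend on $n$. In that collar
$\|\nabla\nabla d\|=O(1)$, $\Delta d=O(n)$ and $|\nabla\ln\phi_i|=O(n)$.

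Let $\chi$ be smooth and nondecreasing, with $\chi(t)=t+t^2/2$ on $[0,1]$ and
$\chi=2$ on $[2,\infty)$. Let $\tilde\phi_i\le\phi_i$ be the potential of a
source of small fixed width, supported in $\Omega$ away from the collar. Put
$\delta=n^{-2}$, $\varepsilon=\delta\,(n-2)\,c^{(n-2)/2}$ and
\be
g_i=[1-\varepsilon\chi(d/\delta)]\,\tilde\phi_i .
\ee
Then $\Psi_i>0$ in $\Omega$ and $p_i=\varepsilon\phi_i/\delta$, so
(\ref{match}) holds. There are three zones to check for large $n$.

For $d\le\delta$ we have
$\theta(0)=-\varepsilon\phi_i\,\delta^{-2}[1+O(n\delta)]<0$.

For $\delta\le d\le2\delta$, both $\|\nabla\nabla\Psi_i\|$ and
$|\nabla\Psi_i|^2/\Psi_i$ are $O(\varepsilon\phi_i/\delta^2)$. Since
$f_i\phi_i=r_i^2/(n-2)$ and $\varepsilon/\delta^2\to0$, the Lemma applies with
$\lambda=1$.

For $d\ge2\delta$, the matrix $K=(1-2\varepsilon)\nabla\nabla\tilde\phi_i$ is
nonzero and has nonpositive trace. So $\theta<0$ for all small $\tau>0$. Such
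points satisfy (\ref{known}), because $g_i<\tilde\phi_i\le\phi_i$ and
$\tilde\phi_i$ is Lipschitz.\epf

We finish with the radiated energy. Pretorius and Khurana \cite{PK} and Page
\cite{Page} have argued that in $D=4$ almost all the CM energy can be radiated
by tuning $b$. One of Page's arguments, which he offered with a caveat, is
that at infinite boost there are initially no horizons to absorb anything. For
$D\ge5$ horizons appear at the first crossing of the shocks. By (\ref{mass}),
\be
E_{\rm rad}/\sqrt s\le1-\tfrac12\,(R/r_0)^{D-3}
\ee
for every $R$ allowed by Theorem~1. The efficiency thus stays away from
$100\%$ on any compact interval of positive impact parameters. No tuning of
$b$ to a finite, nonzero threshold can drive the remnant mass to zero.

\sect{IV. Conclusions.}
In five or more dimensions, two colliding massless point particles produce
outer trapped surfaces at every impact parameter. The previous record was
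$b\le1.145\,r_0$ to $1.648\,r_0$ for $5\le D\le11$. At fixed minimum mass, the
lower bound on the cross section improves by a power of the energy. We have
also bounded the reach of common surfaces of this type and found its large-$D$
limit, $2r_0$.

The scaling $b_R^{D-2}\propto s$ is the same as for tidal excitation of
strings \cite{ACV}. It may also bear on the large radiation losses that
perturbation theory predicts at $b\gg r_0$ in higher dimensions \cite{GKST}.

Several limits should be kept in mind. The guaranteed masses are a small
fraction of $\sqrt s$, and $R$ must exceed both the Planck length and the size
of the particles. The enhancement therefore matters only far above the Planck
energy. Individual surfaces do not imply a merger, and we have not treated BHs
of finite boost. In $D=4$ the mechanism is marginal. Whether it can act there
at large $b$, inside the interaction region, remains open.

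\end{document}
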